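# Average Treatment Effects Are Identified, but Not Consistently Estimable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robins and Ritov showed that, with a continuous confounder, the average treatment effect has no uniformly consistent estimator. Ordinary pointwise consistency is a much weaker demand. It is available when outcomes are bounded or overlap is strict, but identification needs neither. We ask whether the identifying assumptions alone suffice: unconfoundedness, a propensity score strictly between zero and one, and integrable potential outcomes.

They do not. An estimator that is consistent for bounded outcomes under strict overlap must, at some distribution where treatment has no effect, have every real number as a subsequential limit in probability. No consistent estimator exists even if the potential outcomes are sub-Gaussian, the nuisance functions are smooth, and the efficiency bound is finite.

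We also find the exact boundary. In a model defined by tail conditions, the effect is consistently estimable if and only if the product of the outcome and the inverse probability weight is integrable under every coupling of the two. With $p$ finite moments for the potential outcomes and $q$ for the inverse propensities, the condition is $(p-1)q\ge1$. A single imputation estimator is consistent in all of the estimable cases.

## 1 Introduction

Suppose we observe i.i.d. copies of $(X,T,Y)$, where the covariate $X$ lies in a standard Borel space $\mathcal X$, the treatment $T$ is binary, and the outcome $Y=Y(T)$ is real. We wish to estimate the average treatment effect
$$\tau=\mathbb E\,Y(1)-\mathbb E\,Y(0).$$
Much of observational causal inference, and of the closely related theory of missing data, starts from the fact that three assumptions identify $\tau$ (Rosenbaum and Rubin, 1983). These are *unconfoundedness*, $Y(t)\perp\!\!\!\perp T\mid X$; *overlap*, $0<e(X)<1$ almost surely, where $e(x)=P(T=1\mid X=x)$; and *integrability*, $\mathbb E|Y(t)|<\infty$.

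To ask what can then be learned from data, we need some notation. Put $e_1=e$, $e_0=1-e$ and $\mu_t(x)=\mathbb E[Y\mid X=x,T=t]$, and call $W=1/e_T(X)$ the *weight*. Then $W\ge1$ and $\mathbb EW=2$. The observed laws compatible with the three assumptions form the class
$$\mathcal M=\{P:\ 0<e(X)<1\text{ a.s.},\ \ \mathbb E[W|Y|]<\infty\}.$$
Under $P\in\mathcal M$, the law of $Y(t)$ is $\int P(Y\in\cdot\mid X=x,T=t)\,dP_X(x)$, and $\tau(P)=\mathbb E[\mu_1(X)-\mu_0(X)]$. We call $P$ *tame* if both $Y$ and $W$ are bounded, that is, if outcomes are bounded and overlap is strict.

An estimator $(\hat\tau_n)$ is any sequence of measurable, possibly randomized, functions of the sample. On a model $\mathcal P\subseteq\mathcal M$ it is
$$
\begin{aligned}
&\textit{uniformly consistent}&&\text{if}&&\limsup_{n\to\infty}\ \sup_{P\in\mathcal P}\ P^n(|\hat\tau_n-\tau(P)|>\varepsilon)=0\quad\text{for all }\varepsilon>0,\\
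&\textit{pointwise consistent}&&\text{if}&&\sup_{P\in\mathcal P}\ \limsup_{n\to\infty}\ P^n(|\hat\tau_n-\tau(P)|>\varepsilon)=0\quad\text{for all }\varepsilon>0.
\end{aligned}
$$
Below, "consistent" means pointwise consistent.

### 1.1 Uniform consistency and rates

The known obstructions concern uniformity and speed. Robins and Ritov (1997) proved that a continuous covariate rules out uniform consistency, even among tame laws. Aronow et al. (2021) use this result to argue that randomized trials differ fundamentally from unconfounded observational studies. Earlier, Ritov and Bickel (1990) found semiparametric models with positive information in which no polynomial rate is attainable.

Poor overlap causes further trouble. The efficiency bound of Hahn (1998) may be infinite, and estimation may be slower than $\sqrt n$ (Khan and Tamer, 2010). Ma and Wang (2020) study inference in this regime. Maclaren and Nicholson (2019) argue more broadly that identified causal quantities can be unstable functions of the observed law.

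None of these results excludes a consistent estimator. The mean of an integrable variable also has no uniformly consistent estimator, yet the sample mean converges to it.

### 1.2 Pointwise consistency

Here the available results are positive. If $e$ is known, the estimator of Horvitz and Thompson (1952) is consistent on all of $\mathcal M$, by the law of large numbers. A discrete covariate suffices too, as does any guaranteed rate for estimating $e$ (Appendix A). The universally consistent regression estimates of Stone (1977) handle bounded outcomes or strict overlap with no smoothness at all. Sharpnack (2023) proves consistency of nearest-neighbour matching for unbounded outcomes, under moment conditions and a finite Rényi divergence between the covariate distributions.

Each of these adds something to the identifying assumptions. Is any addition necessary? To our knowledge this question has been neither answered nor recorded as a formal conjecture. It is the gap between the results of Section 1.1 and those just listed. Our first result shows that an addition is necessary.

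**Theorem 1.1.** *Let $\mathcal X=(0,1)$, and let $(\hat\tau_n)$ be consistent at every tame law. For every nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ there is $P_*\in\mathcal M$ with $\mathbb E\,\Phi(|Y(t)|)<\infty$ for $t=0,1$, under which $Y\perp\!\!\!\perp T\mid X$ and so $\tau(P_*)=0$, such that every $c\in[-\infty,\infty]$ is a limit in $P_*$-probability of a subsequence of $(\hat\tau_n)$.*

Thus $\tau$ has no consistent estimator on $\mathcal M$, and finite variances or exponential moments do not help.

The proof uses the main idea of Sutherland (2026), who upgraded the uniform impossibility theorem of Shah and Peters (2020) for conditional independence testing to a pointwise one. Rapidly oscillating densities converge weak-$*$, which makes the probability of every finite-sample event continuous on a suitable compact family. A diagonal or category argument then produces one law at which the procedure fails infinitely often. Hiding a variable in the fine structure of a covariate goes back to Robins and Ritov (1997) and Shah and Peters (2020). Topological arguments about consistency go back to Le Cam and Schwartz (1960), Freedman (1965), and Dembo and Peres (1994); see also Boeken et al. (2026).

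In Sutherland's setting, a measure of dependence remains consistently estimable, and one only loses the ability to decide whether it is exactly zero. To destroy estimation itself we need an amplification step. We place a large outcome on one rare set and a small propensity on another, and interleave the two sets finely. At a fixed sample size, the few treated units with large outcomes then appear to represent the many untreated units around them. The apparent effect is the *product* of outcome and weight, although the two are never large together.

This suggests the quantity that governs the problem:
$$\Lambda(P)=\int_0^\infty\!\!\int_0^\infty\min\{P(|Y|>y),\,P(W>w)\}\,dw\,dy .$$
It is the largest value of $\mathbb E[W|Y|]$ over all couplings of the laws of $|Y|$ and $W$. Identification asks only for finiteness under the true coupling.

**Theorem 1.2.** *On every standard Borel space $\mathcal X$ there is one estimator with $\mathbb E|\hat\tau_n-\tau(P)|\to0$ for all $P\in\mathcal M$ satisfying $\Lambda(P)<\infty$.*

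No tail condition can improve on this. Say that $P'$ is *dominated* by $P$ if, for some $C<\infty$ and all large $y$ and $w$,
$$P'(|Y(t)|>Cy)\le C\,P(|Y|>y)\quad(t=0,1),\qquad P'(W>Cw)\le C\,P(W>w).$$
A model $\mathcal P\subseteq\mathcal M$ is *tail-closed* if it contains every law in $\mathcal M$ dominated by one of its members. Examples are the models obtained by requiring the potential outcomes, the weights, or both to have finite moments, polynomial tails, sub-Gaussian tails, or bounded support, with unspecified constants.

**Theorem 1.3.** *Let $\mathcal X$ be uncountable and $\mathcal P$ tail-closed. Then $\tau$ has a consistent estimator on $\mathcal P$ if and only if $\Lambda(P)<\infty$ for every $P\in\mathcal P$.*

**Corollary 1.4.** *Let $\mathcal X$ be uncountable, $1\le p<\infty$ and $0\le q<\infty$. On the model*
$$\mathcal M_{p,q}=\{P\in\mathcal M:\ \mathbb E|Y(t)|^p<\infty,\ \ \mathbb E\,e_t(X)^{-q}<\infty\ \text{ for }t=0,1\},$$
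*$\tau$ has a consistent estimator if and only if $(p-1)q\ge1$.*

For outcomes with finite variance the threshold is $q=1$. This condition is familiar from the efficiency bound, where it is tied to $\sqrt n$ rates. Without other assumptions, it is already the threshold for consistency.

*Paper outline.* Section 2 proves Theorem 1.2. Section 3 states the main impossibility theorem and deduces the other three results above. Sections 4 to 6 prove it. Section 7 shows that the failure persists for smooth laws with finite efficiency bound. Appendix A describes side information that restores consistency, and Appendix B gives a consequence for regression under covariate shift.

## 2 Proof of the positive result

We impute each missing potential outcome by local averaging within the other treatment arm. Consider regression estimates
$$\hat m_N(x)=\sum_{i=1}^N\lambda_i(x)Y_i,\qquad \lambda_i(x)\ge0,\quad\sum_i\lambda_i(x)\le1,$$
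whose coefficients depend only on $x,X_1,\dots,X_N$, with $\hat m_0=0$. Write $m(x)=\mathbb E[Y\mid X=x]$, and let $X'$ be an independent copy of $X$.

**Definition 2.1.** The sequence $(\hat m_N)$ is a *Stone smoother* if there is $\gamma\ge1$ such that, for every law of $(X,Y)$:

1. $\mathbb E\sum_i\lambda_i(X')f(X_i)\le\gamma\,\mathbb Ef(X)$ for all $N$ and all measurable $f\ge0$;
2. $\mathbb E|\hat m_N(X')-m(X')|\to0$ if $Y$ is bounded.

On $\mathbb R$, consider averaging over the cells $[kh_N,(k+1)h_N)$, predicting zero in empty cells, with $h_N\to0$ and $Nh_N\to\infty$. This satisfies property 2 by Györfi et al. (2002, Theorem 4.2). It satisfies property 1 with $\gamma=1$, since the average of $f(X_i)$ in an occupied cell has expectation equal to the conditional mean of $f$ on that cell. Every standard Borel space embeds measurably in $\mathbb R$ (Kechris, 1995, Theorem 15.6), so Stone smoothers always exist. On $\mathbb R^d$, the $k$-nearest-neighbour estimates of Stone (1977), with $k\to\infty$ and $k/N\to0$, are another example.

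**Lemma 2.2.** *Let $Y$ be integrable, let $X$ have law $\nu$, and let $Q$ be a probability measure with density $r$ with respect to $\nu$. Put*
$$I(M)=\int_M^\infty\!\!\int_0^\infty\min\{\Pr(|Y|>y),\,\nu(r>w)\}\,dw\,dy .$$
*If $I(0)<\infty$, then for any Stone smoother the sequence $\delta_N=\mathbb E\int|\hat m_N-m|\,dQ$ is bounded and tends to zero.*

*Proof.* Let $Y^M$ be $Y$ clipped to $[-M,M]$, and let $m^M$ and $\hat m^M_N$ be the corresponding regression function and estimate. Since $|Y-Y^M|=\int_M^\infty\mathbb 1(|Y|>y)\,dy$,
$$\mathbb E\int|\hat m_N-\hat m_N^M|\,dQ\le\int_M^\infty\!\!\int_0^\infty\mathbb E\Big[\mathbb 1(r(X')>w)\sum_i\lambda_i(X')\mathbb 1(|Y_i|>y)\Big]\,dw\,dy .$$
The integrand is at most $\nu(r>w)$, because the coefficients sum to at most one. It is also at most $\gamma\Pr(|Y|>y)$, by property 1 with $f(x)=\Pr(|Y|>y\mid X=x)$. The right side is therefore at most $\gamma I(M)$. Similarly,
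$$\int|m-m^M|\,dQ\le\mathbb E\big[r(X)|Y-Y^M|\big]\le I(M).$$

For the clipped part and any $L>0$,
$$\mathbb E\int|\hat m^M_N-m^M|\,dQ\le L\,\mathbb E|\hat m_N^M(X')-m^M(X')|+2M\,Q(r>L).$$
Property 2, followed by $L\to\infty$, shows that the left side tends to zero. Hence $\limsup_N\delta_N\le(\gamma+1)I(M)$, which vanishes as $M\to\infty$. Taking $M=0$ gives $\delta_N\le(\gamma+1)I(0)$ for every $N$. ∎

*Proof of Theorem 1.2.* Let $\hat\mu_1$ be a Stone smoother fitted to the $N$ treated units, and set
$$\hat\theta_1=\frac1n\sum_{i=1}^n\big[T_iY_i+(1-T_i)\hat\mu_1(X_i)\big].$$
Let $\nu$ and $Q$ be the laws of $X$ given $T=1$ and given $T=0$. By overlap, $Q$ has density
$$r=\frac{P(T=1)}{P(T=0)}\cdot\frac{1-e}{e}$$
with respect to $\nu$. On $\{T=1\}$ this is at most a constant times $W$. So $\Lambda(P)<\infty$ implies $I(0)<\infty$ for the law of $(X,Y)$ given $T=1$.

Given $T_1,\dots,T_n$, the control covariates are drawn from $Q$ independently of the treated sample. Replacing $\hat\mu_1$ by $\mu_1$ therefore changes $\hat\theta_1$ by at most $\mathbb E\,\delta_N$ in $L^1$. This tends to zero by Lemma 2.2, since $N\to\infty$ almost surely. After the replacement we have an average of integrable i.i.d. variables with mean $\mathbb E\,Y(1)$.

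Define $\hat\theta_0$ symmetrically, and take $\hat\tau_n=\hat\theta_1-\hat\theta_0$. ∎

## 3 Setup and main result

In Sections 4 to 7, $X$ is uniform on $(0,1)$. The construction uses countably many blocks. In block $j$, an outcome of size about $y_j$ and a weight of size about $v_j$ will each occur with probability of order $\kappa_j$.

**Definition 3.1.** A *profile* is a sequence $(\kappa_j,y_j,v_j)_{j\ge1}$ with $\kappa_j>0$, $y_j\ge0$, $v_j\ge16$, and
$$\sum_j\kappa_jv_j<1,\qquad\sum_j\kappa_jy_j<\infty,\qquad\sum_j\kappa_jy_jv_j=\infty .$$

**Theorem 3.2.** *Fix a profile, and let $(\hat\tau_n)$ be consistent at every tame law with $\mathcal X=(0,1)$. There is $P_*\in\mathcal M$ with the following properties.*

1. *$Y\perp\!\!\!\perp T\mid X$. In particular $\tau(P_*)=0$, and each $Y(t)$ has the law of $Y$.*
2. *For every nondecreasing $\Phi\ge0$,*
$$\mathbb E\,\Phi(|Y|)\le\Phi(1)+2\sum_j\kappa_j\Phi(y_j+1),\qquad\mathbb E\,\Phi(W)\le\Phi(2)+2\sum_j\kappa_j\Phi(2v_j).$$
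3. *Every $c\in[-\infty,\infty]$ is a limit in $P_*$-probability of a subsequence of $(\hat\tau_n)$.*

We first deduce the results of the introduction. Every uncountable standard Borel space is Borel isomorphic to $(0,1)$, and such an isomorphism preserves $\tau$ and the laws of $Y$, $Y(t)$ and $W$. So we may take $\mathcal X=(0,1)$ in all impossibility claims.

*Proof of Theorem 1.1.* Choose $0<\kappa_j\le1/(16(j+1)^2)$ with $\sum_j\kappa_j(j+\Phi(j+1))<\infty$. Put $y_j=j$ and $v_j=1/(\kappa_j(j+1)^2)$. This is a profile, and Theorem 3.2 applies. ∎

For the remaining proofs, define the upper quantile function
$$q_Y(s)=\inf\{y\ge0:P(|Y|>y)\le s\},$$
and define $q_W$ likewise. Since $q_Y(s)>y$ exactly when $P(|Y|>y)>s$, Tonelli's theorem gives
$$\Lambda(P)=\int_0^1q_Y(s)\,q_W(s)\,ds.\tag{3.1}$$

*Proof of Theorem 1.3.* Sufficiency is Theorem 1.2. For necessity, suppose $P\in\mathcal P$ has $\Lambda(P)=\infty$. Put
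$$\kappa_j=2^{-j},\qquad y_j=q_Y(2^{-j}),\qquad v_j=q_W(2^{-j}).$$
The quantile functions are nonincreasing, so
$$\sum_j\kappa_jy_j\le2\,\mathbb E|Y|<\infty,\qquad\sum_j\kappa_jv_j\le2\,\mathbb EW=4,\qquad\sum_j\kappa_jy_jv_j\ge\Lambda(P)=\infty .$$
The first and third relations force $v_j\nearrow\infty$. Discarding finitely many terms therefore leaves a profile.

Suppose $(\hat\tau_n)$ is consistent on $\mathcal P$. Every tame law is dominated by $P$, and so lies in $\mathcal P$. Take $P_*$ from Theorem 3.2. Applying part 2 to indicator functions gives, for $y,w\ge1$,
$$P_*(|Y(t)|>2y)\le2\sum_{j:\,y_j>y}2^{-j}\le4P(|Y|>y),$$
$$P_*(W>2w)\le2\sum_{j:\,v_j>w}2^{-j}\le4P(W>w).$$
So $P_*$ is dominated by $P$, and $P_*\in\mathcal P$. Part 3 contradicts consistency. ∎

*Proof of Corollary 1.4.* We have $\mathbb EW^{1+q}=\sum_t\mathbb E\,e_t(X)^{-q}$ and $\mathbb E|Y|^p\le\sum_t\mathbb E|Y(t)|^p$. The condition $(p-1)q\ge1$ is equivalent to $1/p+1/(1+q)\le1$. When it holds, Hölder's inequality in (3.1) gives $\Lambda(P)<\infty$, and Theorem 1.2 applies.

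Otherwise, choose positive $\alpha<1/p$ and $\beta<1/(1+q)$ with $\alpha+\beta=1$. After finitely many terms are discarded, $(2^{-j},2^{\alpha j},2^{\beta j})$ is a profile. The model $\mathcal M_{p,q}$ contains all tame laws. By part 2 of Theorem 3.2, it also contains the corresponding $P_*$. ∎

## 4 Oscillating confounders

Fix a profile. We also fix three ingredients that will be varied only in Section 7:

- a smooth baseline propensity $\pi:(0,1)\to(0,\frac12]$;
- a smooth noise scale $\sigma:(0,1)\to(0,1]$;
- an independent noise variable $\xi$ with density $\varphi$, either standard normal or uniform on $[-1,1]$.

Put $\ell_j=\kappa_jv_j$, $x_0=1-\sum_j\ell_j$, and $x_j=x_{j-1}+\ell_j$. The intervals $I_0=(0,x_0)$ and $I_j=[x_{j-1},x_j)$ partition $(0,1)$.

For each $j\ge1$, choose two smooth functions with values in $[0,1]$. The cutoff $\chi_j$ has compact support in the interior of $I_j$, and equals one except on a subset of $I_j$ of measure at most $\kappa_j$. The bump $b_j$ is $1$-periodic. In each period it equals one on an interval of length $1/v_j$, and vanishes off an interval of length $2/v_j$.

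For $x\in I_j$ and a *phase* $z\in[0,1)$, define
$$
\begin{aligned}
\eta_j(x,z)&=\pi(x)\Big[1-\Big(1-\frac1{v_j}\Big)\chi_j(x)\big(1-b_j(z)\big)\Big],\\
g_j(x,z)&=y_j\,\chi_j(x)\,b_j(z).
\end{aligned}
$$
Note that $\pi/v_j\le\eta_j\le\pi$. Where $\chi_j=1$, the propensity $\eta_j$ is small off the bump, while $g_j$ is large only on the bump.

Each block has a *state* in
$$S=\{\mathrm{off}\}\sqcup\big([-1,1]\times\overline{\mathbb N}\big),\qquad\overline{\mathbb N}=\{1,2,\dots,\infty\}.$$
Here off is isolated, and $\overline{\mathbb N}$ is the one-point compactification of the positive integers. Thus $S$ is compact and metrizable. Given $X=x\in I_j$, the state determines the law of $(T,Y)$ as follows.

- In state off, $T\sim\operatorname{Bernoulli}(\pi(x))$ and $Y=\sigma(x)\xi$. We always use this law on $I_0$.
- In state $(a,m)$, we form a phase $Z$, draw $T\sim\operatorname{Bernoulli}(\eta_j(x,Z))$, and set
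$$Y=a\,g_j(x,Z)+\sigma(x)\xi .$$
For $m<\infty$, the phase is the fractional part $Z=z_m(x)=\{m(x-x_{j-1})/\ell_j\}$. For $m=\infty$, it is an independent uniform variable, which is not observed.

For finite $m$ the phase is a function of $X$, so it is a measured confounder. For $m=\infty$ it acts as an unmeasured one. The observed law in that state also arises from an unconfounded model, whose treatment effect is the confounding bias of the first description. We now compute this effect.

**Lemma 4.1.** *In state off, and in state $(a,m)$ with $m<\infty$, we have $Y\perp\!\!\!\perp T\mid X$ on $I_j$. In state $(a,\infty)$,*
$$\int_{I_j}(\mu_1-\mu_0)\,dx=a\Delta_j,$$
*where $\Delta_j$ does not depend on $a$ and $\kappa_jy_jv_j/5\le\Delta_j<\infty$.*

*Proof.* In the first two cases, $Y$ is a function of $X$ and the independent noise $\xi$.

In state $(a,\infty)$, the propensity is $\bar\eta(x)=\int_0^1\eta_j(x,z)\,dz$. Taking covariances over a uniform phase, Bayes' rule gives
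$$\mu_1(x)-\mu_0(x)=a\,\frac{\operatorname{Cov}\big(\eta_j(x,Z),\,g_j(x,Z)\big)}{\bar\eta(x)(1-\bar\eta(x))}.$$
The covariance equals $\pi(x)(1-1/v_j)\,y_j\,\chi_j(x)^2\operatorname{Var}b_j(Z)$, which is nonnegative. The ratio is at most $y_j$, being a difference of two averages of $g_j$.

Since $v_j\ge16$,
$$\operatorname{Var}b_j(Z)\ge\frac1{v_j}-\frac4{v_j^2}\ge\frac3{4v_j}.$$
Where $\chi_j(x)=1$, we also have $\bar\eta(x)\le3\pi(x)/v_j$. On that set the ratio is therefore at least $15y_j/64$. The set has measure at least $15\ell_j/16$, so $\Delta_j\ge\frac{225}{1024}\ell_jy_j\ge\ell_jy_j/5$. ∎

Although the effect jumps at $m=\infty$, the probabilities of events do not.

**Lemma 4.2.** *For each $j\ge1$ and each Borel set $E\subseteq I_j\times\{0,1\}\times\mathbb R$, the probability of $E$ is a continuous function of the state of block $j$.*

*Proof.* The state off is isolated, so consider the other states. Let $h_a(x,z)$ be the conditional probability of $E$ given $X=x$ and phase $z$.

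The functions $\eta_j$ and $g_j$ are uniformly continuous, $\sigma$ is bounded below on $I_j$, and translation is continuous in $L^1(\mathbb R)$. Hence $h_a(x,z)$ is uniformly continuous in $(a,z)$, uniformly over $x\in I_j$. It remains to show, for fixed $a$, that
$$\int_{I_j}h_a(x,z_m(x))\,dx\longrightarrow\int_{I_j}\int_0^1h_a(x,z)\,dz\,dx\qquad(m\to\infty).$$

Approximate $h_a$ uniformly by a finite sum $\sum_ih_a(x,z_i)\mathbb 1(z\in D_i)$, where the $D_i$ are intervals. It then suffices that
$$\int_{I_j}f(x)\,\mathbb 1(z_m(x)\in D)\,dx\longrightarrow|D|\int_{I_j}f(x)\,dx$$
for every interval $D\subseteq[0,1)$ and every $f\in L^1(I_j)$. If $f$ is the indicator of an interval, only the two incomplete periods at its ends contribute an error, and this error is $O(1/m)$. The general case follows from the density of step functions in $L^1$. ∎

## 5 A compact family of laws

We now glue the blocks together. Let $\Omega=S^{\mathbb N}$, a compact metrizable space. For $\omega\in\Omega$, let $P_\omega$ be the law with $X$ uniform and block $j$ in state $\omega_j$. A *test* is a measurable function $\psi_n$ from $n$ observations to $[0,1]$, and $P^n\psi_n$ denotes its expectation.

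The next lemma adapts the tensorization argument of Sutherland (2026). Our densities need not have a common integrable bound, so we first restrict to finitely many blocks.

**Lemma 5.1.** *For every $n$ and every test $\psi_n$, the map $\omega\mapsto P_\omega^n\psi_n$ is continuous.*

*Proof.* Fix $J$, and let $A$ be the set of observations with $X<x_J$. Its complement has probability $1-x_J$ under every $P_\omega$. Replacing $\psi_n$ by $\psi_n\mathbb 1_{A^n}$ therefore changes its expectation by at most $n(1-x_J)$, uniformly in $\omega$. Since $x_J\to1$, it suffices to treat $\psi_n\mathbb 1_{A^n}$.

Take densities with respect to Lebesgue measure in $(x,y)$ and counting measure in $t$. On $I_0$ the density of $P_\omega$ does not depend on $\omega$. On $I_j$, in every state, it is at most
$$\varphi\big((|y|-y_j)_+\big)\Big/\inf_{I_j}\sigma .$$
So on $A$ all the densities are bounded by one integrable function $H$.

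By Lemma 4.2, $\omega\mapsto P_\omega^nF$ is continuous when $F$ is a product of indicators of Borel subsets of $A$. Linear combinations of these functions are dense in $L^1(A^n,H^{\otimes n})$. Moreover, $|P_\omega^nF|\le\|F\|_{L^1(H^{\otimes n})}$ for every $\omega$. Thus $\omega\mapsto P^n_\omega(\psi_n\mathbb 1_{A^n})$ is a uniform limit of continuous functions. ∎

Two parts of $\Omega$ matter. Let $\Omega_*$ consist of the $\omega$ in which no block has $m=\infty$. Let $\Omega_{\mathrm{fin}}$ consist of those in which all but finitely many blocks are off.

For $\omega\in\Omega_*$, Lemma 4.1 gives $Y\perp\!\!\!\perp T\mid X$. The phase is uniform within each block that is not off, so
$$P_\omega\big(X\in I_j,\ Y\ne\sigma(X)\xi\big)\le2\ell_j/v_j=2\kappa_j.\tag{5.1}$$
It follows that
$$\mathbb E[W|Y|]=2\,\mathbb E|Y|\le2\,\mathbb E|\xi|+4\sum_j\kappa_jy_j<\infty .$$
Hence $P_\omega\in\mathcal M$ and $\tau(P_\omega)=0$.

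For $\omega\in\Omega_{\mathrm{fin}}$, the function $\mathbb E[|Y|\mid X,T]$ is bounded, so again $P_\omega\in\mathcal M$. By Lemma 4.1,
$$\tau(P_\omega)=\sum_{j:\ \omega_j=(a_j,\infty)}a_j\Delta_j.\tag{5.2}$$
For $c\in\mathbb R$, write $\Omega_c=\{\omega\in\Omega_{\mathrm{fin}}:\tau(P_\omega)=c\}$.

**Lemma 5.2.** *The set $\Omega_*$ is a dense $G_\delta$ in $\Omega$. For every $c\in\mathbb R$, the set $\Omega_c$ is dense.*

*Proof.* For each $j$, the set where $\omega_j\in[-1,1]\times\{\infty\}$ is closed and has empty interior. The first claim follows from the Baire category theorem.

For the second, prescribe any first $k$ coordinates, and let $c'$ be their contribution to (5.2). By Lemma 4.1 and Definition 3.1, $\sum_j\Delta_j=\infty$. So there is $K$ with
$$D=\sum_{k<j\le K}\Delta_j>|c-c'|.$$
Put the blocks $k<j\le K$ in state $((c-c')/D,\infty)$, and turn all later blocks off. The resulting point is in $\Omega_c$. ∎

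This is the amplification step. Arbitrarily late blocks, of arbitrarily small total probability, can produce any desired effect.

## 6 Proof of the main theorem

The category argument follows the one in Sutherland (2026).

**Proposition 6.1.** *Let $(\psi_n)$ be a sequence of tests, let $c\in\mathbb R$, and put $\rho=\inf_{\omega\in\Omega_c}\limsup_nP_\omega^n\psi_n$. Then*
$$\{\omega\in\Omega_*:\ \limsup_nP_\omega^n\psi_n\ge\rho\}$$
*is a dense $G_\delta$ in $\Omega$.*

*Proof.* For $k\ge1$, let
$$U_k=\bigcup_{n\ge k}\{\omega:P_\omega^n\psi_n>\rho-1/k\}.$$
This set is open by Lemma 5.1. It contains $\Omega_c$, and so is dense by Lemma 5.2. The set in the statement equals $\Omega_*\cap\bigcap_kU_k$, and the Baire category theorem applies. ∎

**Corollary 6.2.** *Suppose $(\hat\tau_n)$ is consistent at $P_\omega$ for every $\omega\in\Omega_{\mathrm{fin}}$. Then, for all $\omega$ in a dense $G_\delta$ subset of $\Omega_*$, every $c\in[-\infty,\infty]$ is a subsequential limit of $(\hat\tau_n)$ in $P_\omega$-probability.*

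*Proof.* For rational $c$ and $k\ge1$, let $\psi_n$ be the conditional probability, given the sample, that $|\hat\tau_n-c|<1/k$. Consistency gives $\rho=1$ in Proposition 6.1. Intersect the countably many resulting sets, and take $\omega$ in the intersection.

Given $c\in[-\infty,\infty]$, choose rationals $c_k\to c$. We can then choose $n_1<n_2<\cdots$ with
$$P_\omega^{n_k}\big(|\hat\tau_{n_k}-c_k|<1/k\big)>1-1/k.$$
Along this subsequence, $\hat\tau_{n_k}\to c$ in probability. ∎

*Proof of Theorem 3.2.* Take $\pi\equiv\frac12$, $\sigma\equiv1$, and $\xi$ uniform on $[-1,1]$. Every $P_\omega$ with $\omega\in\Omega_{\mathrm{fin}}$ is then tame. Corollary 6.2 supplies $\omega\in\Omega_*$ such that $P_*=P_\omega$ satisfies parts 1 and 3.

For part 2, note that $|Y|\le1$ outside the events in (5.1), while $|Y|\le y_j+1$ on the $j$th of them. This gives the first inequality.

Since $e\le\frac12$, a weight above $2$ requires $T=1$ and $X$ in a block that is not off. In such a block $j$, we have $W\le2v_j$. The propensity there equals $1/(2v_j)$ except where $\chi_j<1$ or $b_j(Z)>0$, a set of measure at most $3\kappa_j$. Therefore
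$$P_*(T=1,\ X\in I_j)\le\frac{\ell_j}{2v_j}+\frac{3\kappa_j}2=2\kappa_j,$$
which gives the second inequality. ∎

Proposition 6.1 also limits interval estimation. Suppose confidence sets $C_n$ have pointwise asymptotic coverage $1-\alpha$ at all tame laws. Apply the proposition to $\psi_n=\mathbb 1(c\in C_n)$ for each rational $c$. We obtain a single law with no treatment effect at which $\limsup_nP_*^n(c\in C_n)\ge1-\alpha$ for every rational $c$, however large.

## 7 A regular witness

One might hope to recover consistency by assuming a continuous propensity score, smooth regression functions, and a finite efficiency bound. Recall from Hahn (1998) that this bound is
$$V(P)=\mathbb E\left[\frac{\operatorname{Var}(Y\mid X,T=1)}{e(X)}+\frac{\operatorname{Var}(Y\mid X,T=0)}{1-e(X)}+\big(\mu_1(X)-\mu_0(X)-\tau\big)^2\right].$$
Let $\mathcal R\subseteq\mathcal M$ consist of the laws for which:

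1. $X$ is uniform on $(0,1)$;
2. $e$, $\mu_0$ and $\mu_1$ are $C^\infty$ on $(0,1)$, and $e$ extends continuously to $[0,1]$;
3. $Y(0)$ and $Y(1)$ are sub-Gaussian;
4. $0<V(P)<\infty$.

**Theorem 7.1.** *Let $(\hat\tau_n)$ be consistent at every law in $\mathcal R$ whose regression functions are bounded. Then there is $P_*\in\mathcal R$ under which*
$$Y=g(X)+\sigma(X)\xi,\qquad\xi\sim N(0,1)\text{ independent of }(X,T),$$
*and every $c\in[-\infty,\infty]$ is a subsequential limit of $(\hat\tau_n)$ in probability. If condition 4 is removed from the definition of $\mathcal R$, we may take $\sigma\equiv1$.*

*Proof.* Use the profile obtained from $(2^{-j},\sqrt j,2^jj^{-3/2})$ by discarding finitely many terms. Take $\xi$ standard normal and $\pi(x)=(1-x)/2$. The blocks are locally finite in $(0,1)$, so we can choose a smooth positive $\sigma$ with $\sigma^2\le\pi$ on $I_0$ and $\sigma^2\le\pi/v_j$ on $I_j$. We check that $P_\omega\in\mathcal R$ for all $\omega\in\Omega_*\cup\Omega_{\mathrm{fin}}$.

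Within a block with finite $m$, the functions $e$ and $\mu_t$ are smooth because $b_j$ is smooth and periodic. For $m=\infty$, they are integrals over the phase of smooth functions, or ratios of such integrals with positive denominators. Near the endpoints of each block, $\chi_j$ vanishes, so $e=\pi$ and $\mu_t=0$. This proves smoothness on $(0,1)$. The propensity equals $\pi$ near $0$, and $0<e\le\pi$ forces $e(x)\to0$ as $x\to1$. Thus condition 2 holds.

For $\omega\in\Omega_{\mathrm{fin}}$, each potential outcome has the law of a bounded variable plus $\sigma(X)\xi$, and the regression functions are bounded. For $\omega\in\Omega_*$, we have $Y=g(X)+\sigma(X)\xi$, and (5.1) gives
$$P_\omega(|g(X)|>y)\le2\sum_{j>y^2}2^{-j}\le4\cdot2^{-y^2}.$$
Since $\sigma\le1$, condition 3 holds in both cases.

On every block without $m=\infty$, both conditional variances equal $\sigma^2$. There $\sigma^2\le e$ and $1-e\ge\frac12$, so the two variance terms in $V$ sum to at most $3$. On the finitely many remaining blocks, the variances are bounded and $e$ is bounded below. The last term of $V$ is bounded as well. Finally, $V>0$ because $\sigma>0$. Thus condition 4 holds.

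Corollary 6.2 now gives $P_*$. Only condition 4 required $\sigma$ to be small, which proves the last claim. ∎

In the examples of Ritov and Bickel (1990), a finite information bound fails to guarantee any polynomial rate. Here it fails to guarantee consistency.

The two versions of Theorem 7.1 cannot be combined into a single model with conditional variances bounded below and $V<\infty$. Those two conditions imply $\mathbb E\,e_t(X)^{-1}<\infty$. Together with condition 3, they place the model inside $\mathcal M_{2,1}$, on which Corollary 1.4 provides a consistent estimator.

## Appendix A. Side information that restores consistency

Theorem 1.3 concerns uncountable covariate spaces and tail conditions with unspecified constants. Information of other kinds can make the effect estimable.

**Proposition A.1.** *Each of the following implies that $\tau$ has a consistent estimator on $\mathcal P\subseteq\mathcal M$.*

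1. *$\mathcal X$ is countable.*
2. *There are estimates $\hat e_n$ with values in $[0,1]$, and a known positive sequence $\delta_n\to0$, such that $\int|\hat e_n-e|\,dP_X=O_P(\delta_n)$ for every $P\in\mathcal P$.*
3. *$\sup_{P\in\mathcal P}\mathbb E(|Y(t)|-M)_+\to0$ as $M\to\infty$, for $t=0,1$.*

*Proof.* (1) Estimate $\mathbb E\,Y(t)$ by $\sum_xP_n(X=x)\bar Y_{x,t}$, where $P_n$ is the empirical law and $\bar Y_{x,t}$ is the cell mean, taken as zero in empty cells. The terms in any finite set $F$ of atoms converge almost surely. The remaining terms have total expected absolute value at most
$$\sum_{x\notin F}P(X=x)\,\mathbb E[|Y|\mid X=x,T=t].$$
This is arbitrarily small for large $F$.

(2) Fit $\hat e$ on the first $\lfloor n/2\rfloor$ observations, and put $u=\delta_{\lfloor n/2\rfloor}^{1/4}$. On the other observations, average $T\,Y^{1/u}/\max\{\hat e(X),u\}$, where $Y^M$ again denotes clipping at $M$. Replacing $\hat e$ by $e$ changes each term by at most $u^{-3}|\hat e(X)-e(X)|$. Its conditional expectation given the first half is $O_P(u)$. By dominated convergence, $T\,Y^{1/u}/\max\{e(X),u\}\to TY/e(X)$ in $L^1$. The law of large numbers now gives consistency for $\mathbb E\,Y(1)$. The other arm is symmetric.

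(3) Choose $M_k$ such that the effect $\tau_k$ for outcomes clipped at $M_k$ satisfies $|\tau_k-\tau|\le2^{-k}$ throughout $\mathcal P$. Bounded outcomes have $\Lambda<\infty$, so Theorem 1.2 gives consistent estimators $\hat\tau_{n,k}$ of $\tau_k$. Clip $\hat\tau_{n,k+1}-\hat\tau_{n,k}$ to $[-2^{1-k},2^{1-k}]$, and add these terms for $k\le n$ to $\hat\tau_{n,1}$. The $k$th term converges in probability to $\tau_{k+1}-\tau_k$, and the bounds are summable. The sum therefore converges to $\tau$. ∎

By part 3, the effect is estimable on $\{P\in\mathcal M:\mathbb E\,Y(t)^2\le B,\ t=0,1\}$ for every fixed $B$. By Corollary 1.4, it is not estimable on the increasing union of these models when $\mathcal X$ is uncountable. Part 2 helps explain why the failure does not appear in the usual theory, where rate conditions on the propensity estimate exclude it.

## Appendix B. Regression under covariate shift

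Stone's theorem makes regression universally consistent under the training distribution. Lemma 2.2 extends this to a shifted covariate distribution under a rearrangement condition. Absolute continuity and moment conditions on the response are not enough.

**Corollary B.1.** *Consider rules that construct $\hat m_N$ from $N$ labelled observations with $X\sim\nu$ and $N$ unlabelled observations from $Q$, both on $(0,1)$. No such rule satisfies $\int|\hat m_N-m|\,dQ\to0$ in probability whenever $\nu$ and $Q$ are mutually absolutely continuous and $Y$ has finite moments of all orders under both covariate distributions.*

*Proof.* Suppose such a rule exists, and let $P\in\mathcal M$ have potential outcomes with finite moments of all orders. Take $\nu$ and $Q$ to be the laws of $X$ given $T=1$ and given $T=0$, and use the conditional law of $Y$ given $X$ and $T=1$. The hypotheses of the rule then hold, with $m=\mu_1$.

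Put $N=\lfloor\sqrt n\rfloor$. Apply the rule to the first $N$ treated units and the first $N$ controls, which exist with probability tending to one. Form $\hat\theta_1$ as in Section 2, imputing $\hat m_N(X_i)$ for the remaining controls and zero for the $N$ controls already used.

Conditional on the treatments and the training data, the error from imputing $\hat m_N$ in place of $\mu_1$ has expected absolute value at most $\int|\hat m_N-\mu_1|\,dQ$. The omitted controls contribute $O(N/n)$ in $L^1$. Hence $\hat\theta_1\to\mathbb E\,Y(1)$ in probability.

Treating the other arm in the same way gives an estimator of $\tau$ that is consistent whenever the potential outcomes have all moments. This contradicts Theorem 1.1 with $\Phi(y)=\exp(y)$. ∎
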